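# Optimal Fair Taxes in Weighted Congestion Games with General Latencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer, Gairing and Paccagnan showed that no fair intervention in weighted congestion games has price of anarchy below a factor $\rho$ determined by the latencies. They matched this factor with efficiently computable taxes under two hypotheses: polynomially bounded weights, and the existence of a monotone solution to a recursion, which they verified for polynomial latencies. We prove three results. First, fair taxes achieve $\rho+\varepsilon$ in polynomial time for *all* non-decreasing semi-convex latencies and *all* weights, and also guarantee a pure Nash equilibrium. These taxes depend on the weights present on a resource. Second, taxes that depend only on the total load achieve $\rho$ for a class of latencies that includes all real powers. Third, the load alone is not enough in general. Unless $\mathsf P=\mathsf{NP}$, there is a fixed latency for which efficiently computable load-based taxes stay bounded away from $\rho$ on coarse correlated equilibria, even with weights 1 and 2.

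## 1 Introduction

Selfish use of shared resources can be far more costly than coordinated use, and taxes are the classical remedy. A designer wants taxes that are quick to compute, treat identical users identically, and make every equilibrium efficient.

For weighted congestion games with latencies in a class $\mathcal L$, Fischer, Gairing and Paccagnan [FGP] identified the barrier
$$\rho=\sup_{\ell\in\mathcal L}\rho_\ell,\qquad \rho_\ell=\sup_{t>0}\frac{\mathbb E[tP\,\ell(tP)]}{t\ell(t)},\qquad P\sim\mathrm{Poi}(1).$$
No fair intervention has a smaller price of anarchy [FGP, Theorem 1]. Approximating the minimum social cost within a smaller factor is NP-hard [FGP, Theorem 4].

Their matching upper bound [FGP, Theorem 2] is conditional. Write $c(x)=x\ell(x)$. On each resource, it needs a non-decreasing perceived latency $f$ with
$$xf(x)-\sum_i v_iw_if(x+w_i)=c(x)-\mathbb E\,c\Big(\sum_iw_iP_i\Big)\qquad(x\ge0).\tag{1}$$
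Here $v$ comes from a linear program and the $P_i\sim\mathrm{Poi}(v_i)$ are independent. They construct $f$ for polynomial latencies. Their algorithm also needs the weights to be polynomially bounded multiples of a common unit. This leaves two questions:

- *Can fair, efficiently computable taxes reach $\rho$ for every class of latencies and all weights?*
- *Can they do so while depending on the load alone?*

We show that the first answer is yes. For coarse correlated equilibria, the second is no unless $\mathsf P=\mathsf{NP}$.

### 1.1 Contributions and Consequences

**C1) Optimal fair taxes for all latencies and weights.** We construct taxes with price of anarchy at most $\rho+\varepsilon$ in deterministic polynomial time (Theorem 1). Weights may be written in binary, and actions may be given implicitly, for example as paths in a network. A player's tax on a resource depends on its own weight and the weights of the other users, but not on their identities. The taxed game always has a pure Nash equilibrium.

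**C2) Load-based taxes beyond polynomials.** We solve (1) for a class of latencies that includes $x^d$ for every real $d\ge0$, $\log(1+x)$, and their non-negative combinations (Theorem 2).

**C3) Limits of load-based taxes.** For one fixed latency, no polynomial-time load-based mechanism comes arbitrarily close to $\rho$, unless $\mathsf P=\mathsf{NP}$ (Theorem 3). This holds even for non-monotone or negative taxes.

Together with the lower bound of [FGP], C1 determines the best price of anarchy of fair interventions for every class of non-decreasing semi-convex latencies. By C3, the conclusion of [FGP, Theorem 2] does not hold for all latencies with load-based taxes of any form, so C1 has to use a larger class of taxes. Two weights are the fewest for which this can happen, since with one weight our taxes are load-based.

The gap in C3 is a small constant that we do not optimize. It concerns coarse correlated equilibria, for which all the upper bounds above hold. We do not decide whether it persists when only Nash or correlated equilibria count.

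### 1.2 Techniques

Equation (1) is the compound Poisson Stein equation [BCL]. For C1 we replace it by the Stein equation of a Poisson process on the weights, solved by Barbour's generator method [Ba]. Convexity alone makes this solution monotone. The resulting price resembles Owen's formula for the Shapley value [Ow], with fictitious Poisson players added. To handle arbitrary weights, we split the cost into hinge functions and round the weights separately at each scale.

For C3 we choose a latency for which both weights attain $\rho_\ell$, up to an arbitrarily small error. A Label Cover gadget prevents the designer from keeping the two weights apart. On a resource that both weights may use, a finite-difference argument shows that every load-based tax leaves room for harmful correlation.

### 1.3 Related Work

*Taxes.* Caragiannis, Kaklamanis and Kanellopoulos [CKK] treated linear latencies. Bilò and Vinci [BV] obtained Bell-number bounds for polynomials, given an optimal allocation. Paccagnan and Gairing [PG] settled the unweighted case. The closest work is [FGP], whose plan of parametrizing taxes by a fractional solution we follow.

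*Relaxations.* The configuration relaxation and its Poisson analysis are due to Makarychev and Sviridenko [MS]. Lemma 3 below is from [MS] and [FGP, Lemma 1].

*Potentials.* The Shapley value has a potential [HM], which Kollias and Roughgarden [KR] used to restore pure equilibria in weighted games. Filmus and Ward [FW] use related integral potentials in local search.

*Hardness.* Our test resources are partition systems in the sense of Feige [Fe], also used in [DMMS, PG]. Our use of equilibrium duals, product distributions and the ellipsoid method follows [PR, JL].

### 1.4 Games and Taxation Mechanisms

*Games.* Player $i\in[N]$ has weight $w_i>0$ and actions $\mathcal A_i\subseteq2^{\mathcal R}$. For a multiset $S$ of weights, $\|S\|$ denotes its sum, and $S\pm w$ adds or removes one copy of $w$. In an allocation $a$, the weights of the users of resource $r$ form the multiset $S_r(a)$, and the load is $x_r(a)=\|S_r(a)\|$. The social cost is $\mathrm{SC}(a)=\sum_rc_r(x_r(a))$, where $c_r(x)=x\ell_r(x)$. Its minimum is $\mathrm{OPT}$.

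**Assumption 1.** Each latency $\ell$ is non-negative and non-decreasing, and $x\ell(x)$ is convex.

*Taxes and fairness.* A *weight-aware* mechanism assigns to each game non-negative functions $\tau_r$. Player $i$ then perceives
$$\bar C_i(a)=\sum_{r\in a_i}\big[\ell_r(x_r(a))+\tau_r(w_i,S_r(a)-w_i)\big].$$
Exchanging the actions of two identical players exchanges their perceived costs, so the mechanism is fair in the sense of [FGP]. It is *load-based* if $\tau_r(w,S)$ depends only on $w+\|S\|$. The taxes in [FGP] are load-based.

*Price of anarchy.* A distribution over allocations is a coarse correlated equilibrium (CCE) if $\mathbb E\bar C_i(a)\le\mathbb E\bar C_i(s,a_{-i})$ for all $i$ and $s\in\mathcal A_i$. Nash and correlated equilibria are special cases. The price of anarchy of a mechanism is the supremum of $\mathbb E\,\mathrm{SC}/\mathrm{OPT}$ over all games and all CCEs of the taxed game.

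*Computation.* Weights are rational, and latencies can be evaluated at rational loads in polynomial time. Given non-negative resource prices, a cheapest action of each player can be found in polynomial time.

### 1.5 Roadmap

Sections 2, 3 and 4 prove C1, C2 and C3. The appendix proves the finite-difference lemma used in Section 4.

## 2 Fair and Optimal Taxes for All Latencies

We read $\rho_\ell$ as the least constant with $\mathbb E\,c(tP)\le\rho_\ell c(t)$ for all $t$, and we assume $\rho<\infty$. Since $\Pr[P\ge2]>1/4$, we have $c(2t)\le4\rho c(t)$. Convexity then gives
$$c((1+\delta)t)\le(1+4\rho\delta)\,c(t)\qquad(0\le\delta\le1).\tag{2}$$
Thus $c$ grows at most polynomially, and it is either identically zero or positive on $(0,\infty)$. We leave resources with zero cost untaxed and delete them from all actions.

### 2.1 A Parametrized Family of Taxes

Call a function $g$ on finite multisets of weights *admissible* if it has polynomial growth and its marginals $\partial_wg(S)=g(S+w)-g(S)$ are non-negative and non-decreasing in $S$. For example, $g(S)=c(\|S\|)$ is admissible.

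Fix $v\in\mathbb R_{\ge0}^N$. For $u\in[0,1]$, form a random multiset $X_u(S)$ as follows. Keep each element of $S$ with probability $u$, and add $\mathrm{Poi}((1-u)v_i)$ copies of $w_i$ for each $i$, all independently. Define
$$\phi(w,S)=\int_0^1\mathbb E\,\partial_wg(X_u(S))\,du,\qquad p(v)=\mathbb E\,g(X_0(\emptyset)).$$

**Lemma 1.** If $g$ is admissible, then $\phi$ is non-negative and non-decreasing in $S$, and
$$\sum_{w\in S}\phi(w,S-w)-\sum_iv_i\,\phi(w_i,S)=g(S)-p(v).\tag{3}$$
The first sum counts multiplicities. Moreover, $\phi(w,S)=\Phi(S+w)-\Phi(S)$ for a function $\Phi$ with $\Phi(\emptyset)=0$.

*Proof.* The first two properties are inherited from $\partial_wg$. Let $F_S(u)=\mathbb E\,g(X_u(S))$. Differentiating in each Bernoulli and Poisson parameter gives
$$F_S'(u)=\sum_{w\in S}\mathbb E\,\partial_wg(X_u(S-w))-\sum_iv_i\,\mathbb E\,\partial_{w_i}g(X_u(S)).$$
Since $F_S(1)=g(S)$ and $F_S(0)=p(v)$, integration gives (3). Finally, $F_{S+w}(u)-F_S(u)=u\,\mathbb E\,\partial_wg(X_u(S))$, so we may take $\Phi(S)=\int_0^1(F_S(u)-F_\emptyset(u))\,du/u$. ∎

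Call $v=(v_{r,i})$ *feasible* if each player $i$ has a mixed action that uses each resource $r$ with probability at most $v_{r,i}$.

**Lemma 2.** Let $v$ be feasible, let each $g_r$ be admissible, and let $K>0$ and $\zeta\ge0$. Suppose a player of weight $w$ who shares $r$ with $S$ perceives the latency $K\tilde\phi_r(w,S)/w$, where $|\tilde\phi_r-\phi_r|\le2\zeta$. Then every CCE satisfies
$$\mathbb E\sum_rg_r(S_r(a))\le\sum_rp_r(v_r)+4\zeta N|\mathcal R|.$$

*Proof.* Apply the equilibrium inequality of player $i$ to the mixed action given by feasibility, and multiply by $w_i/K$. Since $\phi_r$ is non-negative and monotone,
$$\mathbb E\sum_{r\in a_i}\phi_r(w_i,S_r(a)-w_i)\le\mathbb E\sum_rv_{r,i}\,\phi_r(w_i,S_r(a))+4\zeta|\mathcal R|.$$
Sum over $i$ and use (3). ∎

**Lemma 3** ([MS, FGP]). Let $T\subseteq[N]$ be random with $\Pr[i\in T]=v_i$, and let $w(T)=\sum_{i\in T}w_i$, where $w_i\ge0$. For convex $h$ of polynomial growth and $P$ independent of $T$,
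$$\mathbb E\,h\Big(\sum_iw_iP_i\Big)\le\mathbb E\,h(P\,w(T)).$$

*Proof.* The left-hand sum is distributed as $\sum_A\sum_{i\in A}w_iP_{A,i}$, with independent $P_{A,i}\sim\mathrm{Poi}(\Pr[T=A])$. Each inner sum is a convex combination of copies of $w(A)P_A$, where $P_A\sim\mathrm{Poi}(\Pr[T=A])$. By Jensen's inequality, replacing it by $w(A)P_A$ does not decrease the expectation.

Next, $\sum_Aw(A)P_A$ is distributed as $Y_1+\dots+Y_P$, where the $Y_j$ are independent copies of $w(T)$. Given $P\ge1$, this sum is the average of $PY_1,\dots,PY_P$. Apply Jensen's inequality again. ∎

### 2.2 A Compact Relaxation for Arbitrary Weights

Fix $m\in\mathbb N$, and put $\delta=1/m$ and $\Theta=1+4\rho\delta$. Let $W=\sum_iw_i$, $t_0=\min_iw_i$ and $t_j=t_0(1+\delta)^j$. Let $J$ be least with $t_J\ge W$. Then $J$ is polynomial in $m$ and the input size.

Let $\hat c_r$ interpolate $c_r$ linearly at $0,t_0,\dots,t_J$ and continue with its last slope:
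$$\hat c_r(x)=\ell_r(t_0)x+\sum_{j<J}b_{r,j}(x-t_j)_+,\qquad b_{r,j}\ge0.$$
By convexity and (2), $\hat c_r\ge c_r$ on $[0,W]$, and $\hat c_r\le\Theta c_r$ on $\{0\}\cup[t_0,\infty)$.

Let $\|S\|_j$ be the sum of $S$ after rounding each element down to a multiple of $t_j/(mN)$. We use the same notation for sets of players. Define the admissible functions
$$g_r(S)=\ell_r(t_0)\|S\|+\sum_{j<J}b_{r,j}(\|S\|_j-t_j)_+.\tag{4}$$

**Lemma 4.** For the functions (4), the following hold.

1. $c_r(x_r(a))\le\Theta\, g_r(S_r(a))$ for every allocation $a$.
2. One can compute a feasible $v$ with entries in $[0,1]$ and $\sum_rp_r(v_r)\le\Theta\rho\,\mathrm{OPT}+\zeta$.
3. For this $v$, one can compute $\Phi_r(S)$ within $\zeta$ for any multiset $S$ of at most $N$ weights.

The running times are polynomial in the input size, $m$ and $\log(1/\zeta)$.

*Proof.* (1) Let $S=S_r(a)$ and $x=\|S\|$. Rounding loses at most $\delta t_j$, so $\|S\|_j-t_j\ge x-(1+\delta)t_j$. Hence
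$$g_r(S)\ge(1+\delta)\,\hat c_r\Big(\frac x{1+\delta}\Big)\ge c_r\Big(\frac x{1+\delta}\Big)\ge\frac{c_r(x)}\Theta.$$

(2) We minimize
$$\sum_r\Big[\ell_r(t_0)\sum_iw_iv_{r,i}+\sum_{j<J}b_{r,j}\,\mathbb E\big(P\|T_{r,j}\|_j-t_j\big)_+\Big]\tag{5}$$
over feasible $v$ and random sets $T_{r,j}\subseteq[N]$ with marginals $v_r$. Applying Lemma 3 to each hinge, with its rounded weights, shows that (5) is at least $\sum_rp_r(v_r)$. An optimal allocation $a^*$ gives a solution of value at most
$$\sum_r\mathbb E\,\hat c_r(Px_r(a^*))\le\Theta\sum_r\mathbb E\,c_r(Px_r(a^*))\le\Theta\rho\,\mathrm{OPT}.$$

To solve the program, note that $\mathbb E(Py-t)_+=y-t+\mathbb E(t-P\min\{y,t\})_+$. So (5) is linear in $v$ and in the laws of $\min\{\|T_{r,j}\|_j,t_j\}$, each of which has at most $mN+1$ possible values.

Represent $T_{r,j}$ by a unit flow in a layered graph. A node in layer $i$ records the truncated rounded load after players $1,\dots,i$. Each node of layer $i-1$ has one outgoing arc that takes player $i$ and one that skips it. We require the arcs that take $i$ to carry total flow $v_{r,i}$. By path decomposition, these flows describe exactly the attainable laws.

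Feasibility means that $(v_{r,i})_r$ lies in $\operatorname{conv}\{\mathbf 1_s:s\in\mathcal A_i\}+\mathbb R_{\ge0}^{\mathcal R}$ for each $i$. The cheapest-action routine optimizes over this polyhedron, and therefore gives a separation oracle for it [GLS]. The ellipsoid method now solves the program, with the constant $1/e$ in the objective approximated to polynomially many bits.

(3) The value $\Phi_r(S)$ is a sum of at most $N$ values of $\phi_r$. Since $(y-t)_+=y-t+(t-y)_+$, the integrand defining $\phi_r(w,S)$ needs only the law of $\|X_u(S)\|_j$ below $t_j$, for each $j$. Let $k(w)$ be the rounded weight in units of $t_j/(mN)$. In these units, $\|X_u(S)\|_j$ has generating function
$$\prod_{w\in S}\big(1-u+uz^{k(w)}\big)\cdot\exp\Big((1-u)\sum_iv_{r,i}\big(z^{k(w_i)}-1\big)\Big).$$
Each of its first $mN$ coefficients is $e^{-(1-u)V}$ times a polynomial in $u$ with rational coefficients and degree at most $(m+1)N$. Here $V=\sum_{i:k(w_i)>0}v_{r,i}\le N$. Truncated power-series arithmetic finds these polynomials in polynomial time. Expanding the exponential and integrating term by term gives the required precision. ∎

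### 2.3 The Optimal Mechanism

**Theorem 1.** Let $\mathcal L$ be any class of latencies satisfying Assumption 1 with $\rho<\infty$.

- There is a weight-aware mechanism with price of anarchy at most $\rho$.
- For each $\varepsilon\in(0,1]$ there is one with price of anarchy at most $\rho+\varepsilon$ whose taxes are constructed and evaluated deterministically, in time polynomial in the input size, $\rho$ and $1/\varepsilon$.

In both cases the taxed game has a weighted potential, and hence a pure Nash equilibrium.

*Proof.* For the first claim, take $g_r(S)=c_r(\|S\|)$, and let $v$ be the incidence vector of an optimal allocation. Use the perceived latencies $N\phi_r(w,S)/w$. Lemmas 2 and 3 bound the cost of every CCE by $\rho\,\mathrm{OPT}$.

To check that the taxes are non-negative, let $x=w+\|S\|$. All of $S$ is kept in $X_u(S)$ with probability at least $u^{N-1}$. Hence
$$N\phi_r(w,S)\ge c_r(x)-c_r(x-w)\ge w\ell_r(x).$$

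For the second claim, use the functions (4) and Lemma 4, with $c_{\min}=\min_rc_r(t_0)$ and $\zeta=\delta c_{\min}/(5N|\mathcal R|)$. Let $\tilde\Phi_r(S)$ be the computed approximation of $\Phi_r(S)$, with $S$ supplied in sorted order. Set
$$\tilde\phi_r(w,S)=\tilde\Phi_r(S+w)-\tilde\Phi_r(S),\qquad K=2\max_r\frac{\ell_r(W)}{\ell_r(t_0)},$$
and use the perceived latencies $K\tilde\phi_r(w,S)/w$. The taxes are non-negative because $\tilde\phi_r(w,S)\ge w\ell_r(t_0)-2\zeta\ge w\ell_r(t_0)/2$.

If $\mathrm{OPT}=0$, every player has an empty action, and every CCE has cost zero. Otherwise $\mathrm{OPT}\ge c_{\min}$, and Lemmas 2 and 4 give
$$\mathbb E\,\mathrm{SC}\le\Theta(\Theta\rho+\delta)\,\mathrm{OPT}.$$
This is at most $(\rho+\varepsilon)\mathrm{OPT}$ for a suitable $m=O(\rho^2/\varepsilon)$.

Finally, a deviation of player $i$ changes $w_i\bar C_i(a)$ and $K\sum_r\tilde\Phi_r(S_r(a))$ by the same amount. The same holds in the first construction with $N\sum_r\Phi_r(S_r(a))$. ∎

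## 3 Load-Based Taxes for Real Powers

Let $\mathcal B_k$ be the cone of continuous functions $g$ on $[0,\infty)$, smooth on $(0,\infty)$, such that $g,g',\dots,g^{(k)}\ge0$ and $g^{(k+1)}$ is completely monotone. The cone $\mathcal B_0$ consists of the Bernstein functions. By [SSV, Theorem 3.2], these are the functions
$$\alpha+\beta x+\int_0^\infty(1-e^{-sx})\,\Pi(ds),$$
where $\alpha,\beta\ge0$ and $\Pi$ is a measure with $\int\min\{1,s\}\,\Pi(ds)<\infty$.

**Theorem 2.** Suppose the derivative of $c(x)=x\ell(x)$ is a finite sum of members of $\bigcup_k\mathcal B_k$. Then, for all weights and all $v\ge0$, equation (1) has a non-decreasing solution $f\ge\ell$. Consequently, load-based taxes achieve price of anarchy $\rho$ on every class of such latencies.

The hypothesis holds for $\ell(x)=x^d$ with $k=\lfloor d\rfloor$, and for $\ell(x)=\log(1+x)$ with $k=0$. For non-negative combinations of powers with real exponents in $[0,D]$, the factor is $\rho=\mathbb E P^{D+1}$.

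*Proof.* Let $Z=\sum_iw_iP_i$, and write $\mathcal Df$ for the left side of (1). By linearity we may assume $c'\in\mathcal B_k$. We use induction on $k$.

For $k=0$, the representation above writes $c$ as a non-negative combination of $x$, $x^2$ and $\int c_s\,\Pi(ds)/s$, where $c_s(x)=e^{-sx}-1+sx$. For $x$ and $x^2$, take $f=1$ and $f=x+\mathbb EZ$. For $c_s$, let $L(t)=\mathbb Ee^{-tZ}$ and
$$f_s(x)=\int_0^s\Big(1-e^{-tx}\frac{L(s)}{L(t)}\Big)dt.$$
Since $L'(t)/L(t)=-\sum_iv_iw_ie^{-tw_i}$,
$$\mathcal Df_s(x)=s(x-\mathbb EZ)+L(s)\int_0^s\frac d{dt}\frac{e^{-tx}}{L(t)}\,dt=c_s(x)-\mathbb E\,c_s(Z).$$
The function $f_s$ is non-decreasing. From $e^{-s\mathbb EZ}\le L(s)/L(t)\le1$ we get
$$c_s(x)/x\le f_s(x)\le\min\{s,\ s^2(x+\mathbb EZ)\}.$$
Hence $\int f_s\,\Pi(ds)/s$ converges and has the required properties.

For $k\ge1$, both $\ell(x)=\int_0^1c'(ux)\,du$ and $h(x)=\sum_iv_iw_i\ell(x+w_i)$ lie in $\mathcal B_k$. So $h'\in\mathcal B_{k-1}$. The induction hypothesis, applied to $h-h(0)$, gives a non-negative non-decreasing $\tilde f$ with $\mathcal D\tilde f=h-\mathbb Eh(Z)$. The Poisson identity $\mathbb E[P_iF(P_i)]=v_i\mathbb EF(P_i+1)$ gives $\mathbb Eh(Z)=\mathbb Ec(Z)$. Since $\mathcal D\ell=c-h$, the function $f=\ell+\tilde f$ solves (1).

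For the last claim, $\phi(w,S)=wf(w+\|S\|)$ is non-negative, is monotone in $S$, and satisfies (3). These are the only properties used in Lemma 2, so the first cost bound in Theorem 1 applies with perceived latency $f$. ∎

Under the assumptions of [FGP], with listed actions and polynomially bounded integer weights, such taxes are also efficiently computable. Take $v$ from their relaxation. On each resource, minimize $\kappa$ over non-decreasing $f\ge\ell$ on $\{0,\dots,2W\}$, subject to $\mathcal Df\ge c-\kappa$ on $\{0,\dots,W\}$. Theorem 2 shows that this linear program has value at most $\mathbb Ec(Z)$.

## 4 NP-hardness and Limitations of Load-Based Taxes

**Theorem 3.** There are a latency $\ell$ satisfying Assumption 1 with $\rho_\ell<\infty$, and a constant $\rho'>\rho_\ell$, with the following property. Consider games with explicitly listed actions, weights in $\{1,2\}$, and latency $\ell$ on every resource. Unless $\mathsf P=\mathsf{NP}$, no polynomial-time load-based mechanism has price of anarchy at most $\rho'$ on these games. The taxes may be arbitrary rational numbers $\tau_r(x)$, including negative ones.

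Throughout, $q$ is a large integer, and $\eta=1/q$, $M=q^4$, $h=q^7$. The constants in $O(\cdot)$ and the positive constants $\kappa_0,\kappa_1,\kappa_2$ are absolute.

### 4.1 The Construction

*The latency.* For a parameter $\theta\in(0,1]$ fixed later, let
$$c(x)=x\ell(x)=\theta x+\eta(x-1)_++(x-2)_+,\qquad\bar c(t)=\mathbb E\,c(tP).$$
For integers $x\ge0$ we have $c(x)=(\theta+\eta+1)x-(2+\eta)+\psi(x)$, where
$$\psi(0)=2+\eta,\qquad\psi(1)=1,\qquad\psi(x)=0\quad(x\ge2).$$

The ratio $\bar c/c$ is non-decreasing on $(0,1]$, by convexity. It is monotone on $[1,2]$, where both functions are affine. It decreases on $[2,\infty)$, where $\bar c-c=(2+\eta)/e$. So $\rho_\ell=\max\{\rho_1,\rho_2\}$, where
$$\rho_1=\frac{\bar c(1)}{c(1)}=1+\frac{3+\eta-e}{e\theta},\qquad\rho_2=\frac{\bar c(2)}{c(2)}=1+\frac{2+\eta}{e(2\theta+\eta)}.$$
These two values agree at $\theta^*=\eta(3+\eta-e)/(2e-4-\eta)\in(0,1)$.

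*Label Cover.* An instance is a bi-regular bipartite graph on $U\cup U'$ with right degree $h$, together with a map $\pi_{uu'}:\Sigma\to\Sigma'$ for each edge. A labeling $\sigma:U\to\Sigma$ sends each $u'\in U'$ the $h$ projected labels $\pi_{uu'}(\sigma(u))$. For each fixed $h\ge2$, there are constant-size alphabets for which it is NP-hard to distinguish the following cases [Fe, DMMS].

- YES: under some labeling, every $u'$ receives $h$ equal labels.
- NO: under every labeling, at most a $1/h$ fraction of $U'$ receives two equal labels.

By duplicating labels we may assume $|\Sigma|\ge4$.

*The game.* It has three components.

- **Light players** have weight 1 and form two populations. In each population, every $u\in U$ has two identical players, called *twins*. Their actions are indexed by $(\sigma,j)\in\Sigma\times[2]$.
- **Test resources.** For each population and each $u'$ with neighbors $u_1,\dots,u_h$, there is one resource for every $z\in([h]\times[2])^{\Sigma'}$. A twin of $u_i$ in that population who plays $(\sigma,j)$ uses $z$ if $z(\pi_{u_iu'}(\sigma))=(i,j)$.
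- **Pools.** Each $u\in U$ has two pools. In one, the first population is *narrow* and the second is *wide*. In the other, the roles are reversed. A pool has one resource, called a *slot*, for every $z\in[q]^\Sigma$. A twin of $u$ who plays $(\sigma,j)$ uses $z$ if $z(\sigma)=j$ when narrow, and if $z(\sigma)\in\{2j+1,2j+2\}$ when wide. Each pool also has $n=(1-6\eta)q^{|\Sigma|}\ge q^3$ identical **heavy players** of weight 2. Each of them chooses one slot of the pool.

We replicate all test resources equally, and all pools equally, so that there are $R$ slots and $MR$ test resources for some $R$. Light players use the copies together, and each copy of a pool has its own heavy players. The game has polynomial size.

Put $n_1=(M+6\eta)R$ and $n_2=(1-6\eta)R$. There are $n_1+n_2$ resources, and their loads sum to $n_1+2n_2$ in every allocation. Hence, for a constant $\Gamma$,
$$\mathrm{SC}(a)=\Gamma+\sum_r\psi(x_r(a)),\qquad n_1\bar c(1)+n_2\bar c(2)=\Gamma+MR\,\frac{3+\eta}e+R\,\frac{2+7\eta}e.\tag{6}$$

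In a YES instance, let twin $j$ of $u$ play $(\sigma(u),j)$, and let the heavy players fill the unused slots. Every resource then has exactly one user, so
$$\mathrm{OPT}\le B:=n_1c(1)+n_2c(2)\le3(M+1)R.\tag{7}$$

### 4.2 Equilibria of NO Instances

Fix any load-based taxes. For $\Lambda=(\Lambda_{i,s})\ge0$, define
$$\mathrm{SC}_\Lambda(a)=\mathrm{SC}(a)-\sum_i\sum_{s\in\mathcal A_i}\Lambda_{i,s}\big[\bar C_i(a)-\bar C_i(s,a_{-i})\big].$$
By linear programming duality, the largest cost of a CCE equals $\min_{\Lambda\ge0}\max_a\mathrm{SC}_\Lambda(a)$. The inner maximum is convex in $\Lambda$ and invariant under exchanging identical players. So the minimum is attained at a *symmetric* $\Lambda$, in which identical players have equal entries. Write $\Lambda_{i,s}=\lambda_iy_i(s)$, where $y_i$ is a probability vector, taken to be uniform if $\lambda_i=0$.

The quantity $\mathrm{SC}_\Lambda-\Gamma$ is a sum over resources. Consider a slot with perceived latency $f$. Let $\lambda,\lambda',\mu$ be the values of $\lambda_i$ for its narrow twins, wide twins and heavy players. Let $v,v',p$ be their respective probabilities of using the slot under $y$, and put $b=np$.

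Suppose the slot is used by $k$ heavy players and a subset $J$ of its four light players, so that its load is $x=2k+|J|$. Its term in the sum is
$$\Psi_J(k)=\psi(x)-\mu\big[k(1-p)f(x)-(n-k)pf(x+2)\big]-d_Jf(x)+m_Jf(x+1),\tag{8}$$
where
$$d_J=\sum_{i\in J}\lambda_i(1-v_i),\qquad m_J=\sum_{i\notin J}\lambda_iv_i.$$
These sums range over the four light players, with $v_i\in\{v,v'\}$.

Call the slot *regular* if
$$\lambda\ge\lambda',\qquad b\in[\tfrac12,2],\qquad|v-\eta|\le\tfrac\eta{10},\qquad|v'-2\eta|\le\tfrac\eta{10}.$$
The next lemma says that on a regular slot no choice of $f$ makes all the $\Psi_J$ nearly affine. Its proof is in the appendix.

**Lemma 5.** There is an absolute constant $\xi>0$ such that the following holds for all large $q$. For every regular slot and every $f$, there are $J$ with $|J|\le2$ and $k\in\{0,\dots,20\}$ such that
$$|\Psi_J(k)-2\Psi_J(k+1)+\Psi_J(k+2)|\ge\xi\eta^{2-|J|}.$$

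**Lemma 6.** For all large $q$ there is $\gamma>0$, independent of $\theta$, with the following property. Take a NO instance, any load-based taxes, and any symmetric $\Lambda\ge0$. If the light players draw their actions independently from $y$, then
$$\mathbb E\Big[\max_{\text{heavy actions}}\mathrm{SC}_\Lambda\Big]\ge n_1\bar c(1)+n_2\bar c(2)+\gamma R.$$

*Proof.* We first let all players draw independently from $y$, so that $\mathbb E\,\mathrm{SC}_\Lambda=\mathbb E\,\mathrm{SC}$. We then move some heavy players. Let $\chi$ be the probability that two twins draw the same action, averaged over all twin pairs.

*Step 1: test resources.* Fix the light actions and a population. Call $u'$ *bad* if two players from different neighbors of $u'$ have the same projected label. Choosing a random twin at each $u$ gives a labeling under which each bad $u'$ receives two equal labels with probability at least $1/4$. So at most a $4/h$ fraction of $U'$ is bad.

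If $u'$ is not bad, the load $X$ on a uniformly random test resource of $u'$ is a sum of $h$ independent non-negative integer variables, one per neighbor, each with mean $1/h$. Each dominates a Bernoulli variable of the same mean in the convex order. Therefore
$$\mathbb E(2-X)_+\ge\mathbb E\big(2-\mathrm{Bin}(h,1/h)\big)_+\ge3/e-O(1/h).$$
Each summand vanishes with probability at least $1-1/h$. It vanishes with probability $1-1/(2h)$ if the two twins play the same action. If $h_0$ of the pairs do so, then
$$\Pr[X=0]\ge\Big(1-\frac1h\Big)^h\Big(1+\frac{h_0}{2h}\Big)\ge\frac1e+\frac{h_0}{8h}-O(1/h).$$
We have $\psi(X)=(2-X)_++\eta\mathbf 1[X=0]\ge0$. Since the graph is bi-regular, the average of $\mathbb E\psi$ over all test resources is at least
$$\frac{3+\eta}e+\frac{\eta\chi}8-O(1/h).\tag{9}$$

*Step 2: slots.* For a uniformly random slot $z$ of a pool, $v$ and $v'$ are sums of independent terms, one for each coordinate $z(\sigma)$. Their means are $\eta$ and $2\eta$. Their variances are at most $\sum_sy_i(s)^2$, for the respective twins $i$. Thus the average of $(v-\eta)^2+(v'-2\eta)^2$ over all slots is $O(\chi)$.

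On a slot, $\mathbb E\psi=(1-p)^nG(v,v')$, where $G=(2+\eta)\Pr[J=\emptyset]+\Pr[|J|=1]$. The function $G$ is $O(1)$-Lipschitz, and
$$G(\eta,2\eta)=(2+\eta)(1-6\eta+13\eta^2)+6\eta-26\eta^2+O(\eta^3)=2-5\eta-6\eta^2+O(\eta^3).$$

In each pool the mean of $b$ is $1-6\eta$, and $(1-p)^n\ge e^{-b}-O(1/n)$. Let $\omega$ be the fraction of slots with $b\notin[1/2,2]$. Outside this interval, $e^{-b}$ exceeds its tangent at $1-6\eta$ by at least an absolute constant. Since $e^{6\eta}G(\eta,2\eta)=2+7\eta+O(\eta^3)$, the average of $\mathbb E\psi$ over all slots is at least
$$\frac{2+7\eta}e+\kappa_1\omega-O(\eta^3+\sqrt\chi).\tag{10}$$

*Step 3: moving heavy players.* At least half of the pools have $\lambda\ge\lambda'$. Pair up the regular slots within each pool. By Chebyshev's inequality, the number of disjoint pairs is at least
$$R\big(1/4-\omega-O(\chi/\eta^2)-O(\eta)\big).$$

Take a pair $(r,r')$, and let $J,k$ be given by Lemma 5 for $r$. The light users of $r$ are exactly $J$ with probability at least $\eta^{|J|}/2$. The numbers of heavy players on $(r,r')$ are independent of the light actions. They take each value in $\{0,\dots,22\}\times\{0,1\}$ with probability at least $\kappa_0$.

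Condition on light actions that put exactly $J$ on $r$. If the second difference in Lemma 5 is positive, transfer probability $\kappa_0$ along each of the transitions
$$(k+1,0)\to(k,1),\qquad(k+1,1)\to(k+2,0).$$
If it is negative, transfer the same probability along the reversed transitions. Each transition moves one heavy player between $r$ and $r'$.

The conditional law of the number of heavy players on $r'$ does not change, and no other resource is affected. The expected term of $r$ increases by at least $\kappa_0\xi\eta^2/2=:\kappa_2\eta^2$. The pairs are disjoint, so we can make these moves in all pairs at once.

*Step 4: summation.* Combine (6), (9), (10) and Step 3, using $M\eta=\eta^{-3}$ and $M/h=\eta^3$. After the moves,
$$\frac{\mathbb E\,\mathrm{SC}_\Lambda-n_1\bar c(1)-n_2\bar c(2)}R\ge\frac{\kappa_2\eta^2}4+(\kappa_1-\kappa_2\eta^2)\omega+\frac\chi{8\eta^3}-O(\sqrt\chi)-O(\eta^3).$$
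By the AM–GM inequality, $\chi/(8\eta^3)-O(\sqrt\chi)\ge-O(\eta^3)$. For large $q$, the right side is therefore at least $\gamma=\kappa_2\eta^2/8$. ∎

### 4.3 Proof of Theorem 3

Fix $q$ and $\gamma$ as in Lemma 6, and put $\gamma'=\gamma/(3(M+1))$. Choose a rational $\theta$ so close to $\theta^*$ that $|\rho_1-\rho_2|<\gamma'/2$. Choose a rational $\rho'\in(\rho_\ell,\rho_\ell+\gamma'/2)$. The bound in Lemma 6 is then at least
$$(\min\{\rho_1,\rho_2\}+\gamma')B>\rho'B.$$

Suppose a polynomial-time load-based mechanism has price of anarchy at most $\rho'$. Apply it to the game above, and consider the polyhedron
$$\mathcal Q=\{\Lambda\ge0\text{ symmetric}:\ \mathrm{SC}_\Lambda(a)\le\rho'B\text{ for all }a\}.$$
Its dimension and the encoding length of each constraint are polynomial. In a YES instance, $\mathcal Q\ne\emptyset$ by (7) and duality.

In a NO instance, we can find a violated constraint for any symmetric $\Lambda\ge0$ in polynomial time. Each pool has constant size, and each test resource involves only $2h$ players. So the maximum in Lemma 6 is a sum of polynomially many functions, each depending on constantly many light players and computable by enumeration. The method of conditional expectations then finds $a$ with $\mathrm{SC}_\Lambda(a)>\rho'B$.

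Run the ellipsoid emptiness test [GLS] on $\mathcal Q$ with this routine, checking symmetry and non-negativity directly. Stop if no violated constraint is found. In a NO instance the routine always succeeds, so the test reports emptiness in polynomial time. In a YES instance it cannot report emptiness, because every cut is valid for $\mathcal Q$. This decides Label Cover, so $\mathsf P=\mathsf{NP}$. ∎

## Appendix: Proof of Lemma 5

Suppose all the second differences in the lemma are smaller in absolute value than claimed. If $\mu=\lambda=0$, then $\Psi_\emptyset(k)=\psi(2k)$ has second difference $2+\eta$ at $0$, a contradiction. Otherwise, rescale $f$ and the multipliers so that $\max\{\mu,\lambda\}=1$. Note that $p\le2/n=O(\eta)$ and $m_J=O(\lambda\eta)$. Write $m=m_\emptyset$.

*Notation.* We work with sequences indexed by $k\ge0$. Let $f^j_k=f(2k+j)$, and let $\iota$ be the indicator of $k=0$. Define the operators
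$$(\mathsf Sg)_k=g_{k+1},\qquad(\mathsf Kg)_k=kg_k,\qquad\mathsf T=1-p+p\mathsf S,\qquad\mathsf H=\mu(\mathsf{KT}-b\mathsf S).$$
Then $f^2=\mathsf Sf^0$, and (8) reads
$$\begin{aligned}
\Psi_\emptyset&=(2+\eta)\iota-\mathsf Hf^0+mf^1,\\
\Psi_J&=\iota-(\mathsf H+d_J)f^1+m_Jf^2&&(|J|=1),\\
\Psi_J&=-(\mathsf H+d_J)f^2+m_J\mathsf Sf^1&&(|J|=2).
\end{aligned}$$
The identity $\mathsf{SK}=(\mathsf K+1)\mathsf S$ gives $\mathsf{SH}=(\mathsf H+\mu\mathsf T)\mathsf S$. For any operator of the form $\mathsf Q=1-\beta\mathsf S$, it also gives
$$\mathsf Q^2\mathsf H=\mathsf H'\mathsf Q,\qquad\text{where }\mathsf H'=\mathsf{HQ}-2\mu\beta\,\mathsf{ST}.\tag{11}$$
Since $\mathsf S\iota=\mathsf K\iota=0$, we have $\mathsf Q\iota=\iota$ and $\mathsf H'\iota=0$.

Write $g\equiv g'$ if $g-g'$ is within $O(\xi)$ of a polynomial in $k$ on an initial segment of the integers. By assumption, $\eta^{|J|-2}\Psi_J\equiv0$ for $|J|\le2$, with degree at most one on $\{0,\dots,22\}$. The relation is preserved by linear combinations with bounded coefficients. Applying $\mathsf S$ shortens the segment by one, and applying $\mathsf K$ raises the degree by one.

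In the derivations below, the degree never exceeds three and the segment always contains $\{0,\dots,4\}$. The fourth difference of $\iota$ at $0$ equals 1. So it suffices to derive $\iota\equiv0$, which is impossible for small $\xi$.

*Relating odd and even loads.* Let $A$ consist of one narrow twin, and $A'$ of one wide twin. If $\lambda>0$, regularity gives
$$D:=d_A-d_{A'}\ge\lambda(v'-v)\ge0.8\lambda\eta.$$
Put $t=(\lambda'v'-\lambda v)/D$, so that $|t|\le3$. Then $\Psi_{A'}-\Psi_A=D(f^1-tf^2)$, and hence
$$\lambda(f^1-tf^2)\equiv0.\tag{12}$$
If $\lambda=0$, this holds with $t=0$. Substituting (12) into $\Psi_\emptyset\equiv0$ gives
$$(2+\eta)\iota\equiv(\mathsf H-mt\mathsf S)f^0.\tag{13}$$
Applying $\mathsf S$ gives
$$(\mathsf H+\mu\mathsf T-mt\mathsf S)f^2\equiv0.\tag{14}$$

*Case 1: $|d_J-\mu|\ge1/10$ for some $J$ with $|J|=2$.* From $\Psi_J\equiv0$ and (12) we get $(\mathsf H+d_J-m_Jt\mathsf S)f^2\equiv0$. Subtracting (14) gives
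$$\big(d_J-\mu\mathsf T+(m-m_J)t\mathsf S\big)f^2\equiv0.$$
Dividing by $d_J-\mu(1-p)$, we obtain $\mathsf Qf^2\equiv0$ for some $\beta=O(\eta)$.

The value $f(0)$ has coefficient zero in (8) and (13), so we are free to choose it. Choose it so that $\mathsf Qf^0$ agrees at $k=0$ with the polynomial that approximates it for $k\ge1$. Then $\mathsf Qf^0\equiv0$. Applying $\mathsf Q^2$ to (13) and using (11),
$$(2+\eta)\iota\equiv(\mathsf H'-mt\,\mathsf{SQ})\,\mathsf Qf^0\equiv0.$$

*Case 2: $|d_J-\mu|<1/10$ whenever $|J|=2$.* Both $2\lambda(1-v)$ and $2\lambda'(1-v')$ are then within $1/10$ of $\mu$. For small $\eta$ this forces $\mu=1$ and $\lambda,\lambda'\in[0.45,0.56]$. Therefore
$$\lambda'v'-\lambda v\ge(0.45\cdot1.9-0.56\cdot1.1)\eta>0,$$
so $t>0$. Also, (12) gives $f^1\equiv tf^2$.

The relation $\Psi_A\equiv0$ now reads $\iota\equiv\big(t(\mathsf H+d_A)-m_A\big)f^2$. Subtracting $t$ times (14) gives
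$$\iota\equiv-\alpha\mathsf Qf^2,\qquad\alpha=t(1-p-d_A)+m_A,\qquad\beta=\frac{t(mt-p)}\alpha.$$
Since $d_A\le0.56$, we have $t/3\le\alpha=O(1)$, and so $\beta=O(\eta)$. Applying $\alpha\mathsf Q^2$ to (14) and using (11),
$$0\equiv\big(\mathsf H'+\mathsf Q(\mathsf T-mt\mathsf S)\big)\,\alpha\mathsf Qf^2\equiv-\big(\mathsf H'+\mathsf Q(\mathsf T-mt\mathsf S)\big)\iota=-(1-p)\iota.$$

Both cases give $\iota\equiv0$, which completes the proof. ∎
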